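\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ind}{\mathbin{\downarrow}}
\newcommand{\C}{\mathfrak C}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\stp}{\mathrm{stp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Cb}{\mathrm{Cb}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bp}{\par\noindent{\bf Proof.}\quad}
\newcommand{\ep}{\hfill$\Box$\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}

\title{OTOP and the Borel completeness of small superstable theories of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every small, superstable theory of finite $U$-rank with OTOP is
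Borel complete. The theory need not be $\aleph_0$-stable and may have NDOP, so
its models cannot in general be separated by dimensions of regular types.
We use instead the non-isolated types of weight one that have infinite
dimension in a model, ordered by isolation, and we show that an arbitrary tree
can be read off from this order.
\end{abstract}

\section{Introduction}

Laskowski and Shelah \cite{PNDOP} showed that, in a superstable theory with
$\mathbf P$-NDOP, the tree underlying a decomposition can be recognized from
the non-orthogonality classes of regular types. Their purpose was to bring the
dividing lines of the Main Gap to bear on countable models. In \cite{Borel}
they did this for $\aleph_0$-stable theories. There OTOP is equivalent to
eni-DOP, and it implies that isomorphism of countable models is Borel complete.
For superstable theories the structure side is now known: Laskowski and Ulrich
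\cite{NOTOP} proved that under NOTOP every model is atomic over an independent
tree of countable models. The matching question on the non-structure side is
whether OTOP implies Borel completeness. We answer it for small theories of
finite rank.

\begin{Theorem}\label{main}
Let $T$ be a complete, countable, superstable theory in which every type has
finite $U$-rank. Assume that $T$ is small, or merely that $T^{\rm eq}$ has
prime models over finite sets. If $T$ has OTOP, then $T$ is Borel complete.
\end{Theorem}

The new difficulty is that OTOP need not come from a dimension. The following
example is not used later, but it shows what has to be handled. Let $W$ be an
elementary abelian $2$-group with subgroups $W=W_0>W_1>\cdots$, each of
index two in the last. Let $P,Q$ be infinite sets, and let $X\to P\times Q$
be a family of principal homogeneous spaces for $W$. Add equivalence relations
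$E_n$ making the quotients $X/E_n$ a compatible system of principal homogeneous
spaces for the groups $W/W_n$. This theory is small, of finite rank, and
non-multidimensional, so it has NDOP. It has OTOP because each fibre of $X$ may
or may not meet a given class of $\bigcap_n E_n$. The coding in \cite{Borel},
by regular types of finite dimension that are orthogonal to both sides of an
independent triple, has nothing to work with here.

In more detail, Section~3 extracts from OTOP a non-isolated type $q(x,a,b)$
over two independent tuples of weight one. To a finite independent set $d$ of
$b$'s we attach the type $r_d$ of an $a$ together with a realization of
$q(x,a,b)$ for each $b\in d$. This type has weight one, and it grows with $d$
in the Rudin--Keisler order. Section~4 builds a canonical model from a
bipartite graph. We show that every non-isolated type of weight one and
infinite dimension in that model lies below the type of a single vertex.
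Section~5 contains the geometric part of the argument: if $d$ is long, then
$r_d$ does not lie below such a type whose parameters are independent from $d$.
In Section~6 these two results let us recover a tree from the model, exactly,
above some finite level.

Reading a tree from a class of types that isomorphisms preserve is the method
of \cite{PNDOP} and \cite{Borel}. Non-isolated types of weight one were singled
out by Baisalov \cite{Bai} and are called e-types in \cite{NOTOP}. Playing the
Open Mapping Theorem against finite weight is familiar from proofs of Lachlan's
theorem on the number of countable models. Section~5 rests on Buechler's
dichotomy and on a theorem about canonical bases due to Pillay and Chatzidakis.

We do not settle the question for all countable, superstable theories.
Prime models over finite sets are needed to make our models canonical.
Finite rank is used only in Proposition~\ref{local}, and only for the types
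that witness OTOP; see Theorem~\ref{general}. We do not know whether either
hypothesis can be dropped. The converse of Theorem~\ref{main} should not be
expected, as \cite{URL} gives a Borel complete, $\aleph_0$-stable theory with
eni-NDOP.

\section{Preliminaries}

Throughout, $T=T^{\rm eq}$ is complete, countable and superstable, with monster
model $\C$. Lower case letters denote finite tuples, and $A\ind_C B$ denotes
non-forking independence. An {\em a-model} is an $\aleph_\epsilon$-saturated
model, and $N[A]$ is an a-prime model over $N\cup A$. If $p$ is stationary and
$B\supseteq\dom(p)$, then $p|B$ is its non-forking extension to $B$. We use the
basic theory of a-prime models, domination and weight freely; see \cite{Shc}
or \cite{Pi}.

We say that $T$ has {\em prime models over finite sets} if the isolated types
are dense over every finite set. Every small theory has this property. The
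Open Mapping Theorem is always used in the following form.

\begin{Fact}\label{OMT}
A non-forking extension of a non-isolated type is non-isolated.
\end{Fact}

Recall that if $p$ is stationary of weight one, $e$ realizes $p|B$, and
$f_1\ind_B f_2$, then $e$ does not fork with both $f_1$ and $f_2$ over $B$.

\begin{Lemma}\label{drop}
Let $I$ be a finite set of tuples that is independent over $C$.
\begin{enumerate}
\item For any $e$ there is $I_0\subseteq I$ with $I_0\ind_C e$ and
$|I\setminus I_0|\le\wt(e/C)$.
\item Suppose that $X,X'$ are disjoint finite sets of tuples, that $X\cup X'$
is independent over $C$, and that every member of $I\cup X\cup X'$ has a
stationary type of weight one over $C$. Then there is $J\subseteq I$ with
$|J|\ge|I|/2$ such that $J\ind_C X$ or $J\ind_C X'$.
\end{enumerate}
\end{Lemma}

\bp (1) Take $I_0$ maximal with $I_0\ind_C e$. The remaining members of $I$ are
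independent over $CI_0$, and each forks with $e$ over $CI_0$.

(2) Replace $C$ by an a-model independent from $IXX'$ over $C$. Then replace
each tuple by a realization of a regular type that is domination equivalent to
it. This does not change which subfamilies are independent. Forking now defines
a pregeometry, with rank function $\rho$, say. Submodularity gives
$\rho(IX)+\rho(IX')\ge\rho(IXX')+\rho(I)$. Since
$\rho(X)+\rho(X')=\rho(XX')\le\rho(IXX')$, we get
$\rho(I/X)+\rho(I/X')\ge|I|$.
\ep

A triple $(C,A,B)$ of sets is {\em independent} if $C\subseteq A\cap B$ and
$A\ind_C B$. All we need to know about OTOP is the next Fact. It combines
Theorem~1.2, Fact~2.5 and Lemma~2.6 of \cite{NOTOP}; the second clause goes
back to Chapter~XII of \cite{Shc} and to \cite{Hart}.

\begin{Fact}\label{LU}
\begin{enumerate}
\item $T$ has OTOP if and only if, for some independent triple $(N_0,N_1,N_2)$
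of a-models, some type over $N_1N_2$ is a-isolated but not isolated.
\item For any such triple, every a-isolated type over $N_1N_2$ is implied by
its restriction to a finite set.
\end{enumerate}
\end{Fact}

A {\em minimal} type is a stationary type of $U$-rank one. For $P$ minimal, a
stationary type is {\em $P$-semiminimal} if it is non-algebraic and almost
internal to $P$. Trivial minimal types count as locally modular, and local
modularity is preserved by non-orthogonality.

\begin{Fact}\label{geom}
Suppose that $U(e/C)$ is finite.
\begin{enumerate}
\item There are $e_1,\dots,e_n\in\acl(Ce)$ with $e\in\acl(Ce_1\dots e_n)$ such
that each $\stp(e_j/Ce_{<j})$ is semiminimal. We call this an {\em analysis}
of $e$ over $C$.
\item A minimal type that is not locally modular has Morley rank one.
\item If $C\subseteq D$ and $m=\Cb(\stp(e/D))$, then $\stp(m/Ce)$ is almost
analysable in the minimal types that are not locally modular. Hence all of its
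extensions are orthogonal to every $P$-semiminimal type with $P$ locally
modular.
\item Suppose that $C=\acl(C)$, that $Q$ is a strongly minimal set defined over
$C$, that $\tp(e/C)$ is almost internal to $Q$, and that $e\ind_C Q(\C)$.
Then $\tp(e/C)$ is isolated.
\end{enumerate}
\end{Fact}

Clauses (1) and (2) are Lemma~2.5.1 and Corollary~2.3.3 of \cite{Pi}; the
latter is Buechler's dichotomy. For (3) see \cite{Ch} and the introduction of
\cite{MP}. Clause (4) is the usual consequence of the binding group theorem
(Theorem~7.4.8 of \cite{Pi}; compare Section~2 of \cite{FM}). Indeed, after
replacing $e$ by an interalgebraic tuple, the type is internal to $Q$. Its
binding group is type-definable and internal to $Q$, so it has finite Morley
rank and is definable. The group acts transitively on the realizations of the
type, which therefore form a definable set.

\section{OTOP witnesses}

We first reduce OTOP to a configuration of finite tuples whose two sides have
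weight one.

\begin{Definition}\label{witness}{\em
An independent triple $(C,A,B)$ {\em lies over} $(c,a,b)$ if $c\subseteq C$,
$a\subseteq A$, $b\subseteq B$ and $C\ind_c ab$. An {\em OTOP witness} is a
quadruple $(c,a,b,x)$ such that:
\begin{enumerate}
\item $\alpha=\tp(a/c)$ and $\beta=\tp(b/c)$ are stationary of weight one, and
$a\ind_c b$;
\item $q=\tp(x/abc)$ is not isolated; and
\item $q$ has a unique extension to $A\cup B$ whenever $(C,A,B)$ lies over
$(c,a,b)$.
\end{enumerate}
The witness has {\em finite rank} if $U(abx/c)$ is finite.}
\end{Definition}

The unique extension in (3) is necessarily non-forking. Note also that the
definition is symmetric in $a$ and $b$.

\begin{Proposition}\label{exists}
If $T$ has OTOP, then it has an OTOP witness.
\end{Proposition}

\bp Call an independent triple of a-models {\em bad} if it is as in
Fact~\ref{LU}(1). Take a bad triple, and let $\tp(x/N_1N_2)$ be a-isolated and
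non-isolated. By Fact~\ref{LU}(2), there are $a\in N_1$ and $b\in N_2$ with
$\tp(x/ab)\vdash\tp(x/N_1N_2)$. Then $\tp(x/ab)$ is not isolated, so by
Fact~\ref{OMT} the triple $(N_0,N_0[a],N_0[b])$ is bad as well. Thus there is a
bad triple with $N_i=N_0[I_i]$ for $i=1,2$, where $I_i$ is a finite independent
set of realizations of regular types over $N_0$. Choose one with $|I_1|+|I_2|$
least. Neither set is empty, since an a-isolated type over an a-model is
realized in it.

We claim that $|I_1|=|I_2|=1$. Suppose that $|I_1|\ge2$, and fix $e\in I_1$.
Write $N_1=N_1'[e]$ with $N_1'=N_0[I_1\setminus\{e\}]$. Let $N_2'$ be a-prime
over $N_1'N_2$. Then $N_2'$ is a-prime over $N_1'I_2$, and
$N_2'\ind_{N_1'}N_1$. By minimality, neither $(N_0,N_1',N_2)$ nor
$(N_1',N_1,N_2')$ is bad. So $N_2'$ is atomic over $N_1'N_2$, and an a-prime
model $N_3$ over $N_1N_2'$ is atomic over $N_1N_2'$.

As $N_1\ind_{N_1'}N_2$ and $N_1'$ is a model, every formula over $N_1'N_2$ that
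is realized in $N_1N_2$ is realized in $N_1'N_2$. Hence $N_2'$ remains atomic
over $N_1N_2$, and so $N_3$ is atomic over $N_1N_2$. But $N_3$ is an a-model,
so it realizes every a-isolated type over $N_1N_2$. This contradicts badness.
The case $|I_2|\ge2$ is symmetric.

For this triple, choose $x,a,b$ as in the first paragraph, with
$I_1\subseteq a$ and $I_2\subseteq b$. Choose $c\in N_0$ on which $\tp(a/N_0)$
and $\tp(b/N_0)$ are based and stationary. Clauses (1) and (2) of
Definition~\ref{witness} hold, and $q\vdash\tp(x/N_1N_2)$.

By superstability, it is enough to check (3) for finite triples $(C,A,B)$.
For this it suffices to move $A$ into $N_1$ and $B$ into $N_2$ by an
automorphism fixing $abc$. We do so in three steps. First, any realization of
$\stp(C/c)$ in $N_0$ is independent from $ab$ over $c$, as $C$ is. So we may
assume that $C\subseteq N_0$. Next, any realization of $\stp(A/Ca)$ in $N_1$ is
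independent from $b$ over $Ca$, as $A$ is. So we may assume that
$A\subseteq N_1$. Finally, choose a finite $C_1$ with
$C\subseteq C_1\subseteq N_0$ and $A\ind_{C_1}N_0$. Realize $\stp(B/Cb)$ by
some $B'\subseteq N_2$ with $B'\ind_{Cb}C_1$. Since $A\ind_{C_1}N_2$, we have
$B'\ind_{Cb}A$. Hence $B'$ and $B$ have the same type over $Ab$.
\ep

{\bf For the rest of the paper, fix an OTOP witness, with associated
$c,\alpha,\beta$ and $q$.} For any independent realizations $a,b$ of
$\alpha,\beta$ over $c$, we write $q(x,a,b)$ for the corresponding conjugate
of $q$.

\begin{Definition}{\em
Let $d=(b_1,\dots,b_n)$ be independent realizations of $\beta$ over $c$, where
$n\ge0$. The {\em row type} $r_d$ is $\tp(ax_1\dots x_n/cd)$, where $a$
realizes $\alpha|cd$ and each $x_i$ realizes $q(x,a,b_i)$. Exchanging the two
sides, we define the {\em column type} $k_{\bar a}$ over independent
realizations $\bar a$ of $\alpha$. A {\em star type} is a row type or a column
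type.}
\end{Definition}

The next Lemma shows that these types are well defined. It holds for column
types by symmetry.

\begin{Lemma}\label{row}
Suppose that $E\supseteq cd$, that $a$ realizes $\alpha|E$, and that each $x_i$
realizes $q(x,a,b_i)$. Put $y=ax_1\dots x_n$. Then:
\begin{enumerate}
\item $\tp(y/E)$ does not depend on the choice of $y$, and does not fork over
$cd$;
\item $x_i\ind_{ab_ic}Ea\{x_j:j\ne i\}$ for each $i$;
\item if $a\ind_E f$, then $y\ind_E f$; and
\item $r_d$ is stationary of weight one, and it is non-isolated if $n\ge1$.
\end{enumerate}
\end{Lemma}

\bp We show by induction on $i$ that $\tp(ax_1\dots x_i/E)$ is determined and
does not fork over $cb_1\dots b_i$. Put $C=cb_1\dots b_{i-1}$ and
$A=Cax_1\dots x_{i-1}$. By the inductive hypothesis, $(C,A,E)$ lies over
$(c,a,b_i)$. So $q(x,a,b_i)$ has a unique extension to $A\cup E$, and this
extension is non-forking. This completes the induction and proves (1). It also
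proves (2), as any index can be listed last.

For (3), apply (1) to $Ef$. Stationarity follows from (1), and weight one
follows from (3). If $r_d$ were isolated and $n\ge1$, then $\tp(x_1/acd)$ would
be isolated. By (2), this contradicts Fact~\ref{OMT}.
\ep

\begin{Definition}{\em
Let $G$ be a countable bipartite graph. We call the vertices on its two sides
{\em rows} and {\em columns}, and we assume that each row has finitely many
neighbours. A {\em $G$-configuration} identifies the rows and columns with
realizations of $\alpha$ and $\beta$, all independent over $c$, and assigns to
each edge $(a,b)$ a realization $x_{ab}$ of $q(x,a,b)$. For a set $V$ of
vertices, $[V]$ consists of $c$, the members of $V$, and the $x_{ab}$ with
$a,b\in V$.}
\end{Definition}

\begin{Lemma}\label{config}
The type of $[G]$ depends only on $G$. For every finite $V\subseteq G$, we have
$(G\setminus V)\ind_c[V]$, and $\tp([G]/[V])$ is stationary.
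\end{Lemma}

\bp Suppose that $V$ is finite, $E\supseteq[V]$ and $(G\setminus V)\ind_cE$.
Let $e$ be a vertex outside $V$, and put $V'=V\cup\{e\}$. Apply
Lemma~\ref{row}(1) to $e$ and its neighbours in $V$, over the set
$E\cup(G\setminus V')$. It shows that $\tp([V']/E)$ is determined and that
$(G\setminus V')\ind_cE[V']$. By induction, the same holds for every finite
$V'\supseteq V$.

Taking $V=\emptyset$ and $E=c$ gives the first two assertions. For the third,
note that any non-forking extension of $\tp([G]/[V])$ to a set $E$ satisfies
$(G\setminus V)\ind_cE$.
\ep

\section{e-types of infinite dimension}

{\bf From now on, assume that $T$ has prime models over finite sets.}

\begin{Lemma}\label{dense}
The isolated types are dense over $[G]$.
\end{Lemma}

\bp Given a consistent formula over $[G]$, strengthen it to a consistent
formula over $[G]$ of least $R^\infty$-rank. Choose a finite $V$ such that
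$[V]$ contains its parameters. Strengthen it again to a formula $\theta$
isolating some $p\in S([V])$. Every complete type over $[G]$ containing
$\theta$ has the same rank as $p$, and so is a non-forking extension of $p$.
As $\tp([G]/[V])$ is stationary, there is only one such extension.
\ep

So there is a countable atomic model $M(G)$ over $[G]$, unique up to
isomorphism over $[G]$. By Lemma~\ref{config}, its isomorphism type depends
only on that of $G$.

\begin{Definition}{\em
An {\em e-type} is a stationary, non-isolated type of weight one over a finite
set. Let $t$ be an e-type, and let $s$ be a stationary type over a finite set.
We write $t\le s$ if there are a finite $D\supseteq\dom(s)\cup\dom(t)$, a
realization $z$ of $s|D$, and a realization $y$ of $t|D$ such that $\tp(y/Dz)$
is isolated.

We say that $t$ has {\em infinite dimension} in a model $M\supseteq\dom(t)$ if
$M$ realizes $t|D$ for every finite $D$ with $\dom(t)\subseteq D\subseteq M$.}
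\end{Definition}

The relation $\le$ is a form of the Rudin--Keisler order. It is computed in
$\C$ and is invariant under automorphisms. Clearly $r_{d_0}\le r_d$ whenever
$\emptyset\ne d_0\subseteq d$.

\begin{Lemma}\label{trans}
If $D$ witnesses $t\le s$, then so does every finite $D'\supseteq D$. If $t$
and $s$ are e-types and $t\le s\le u$, then $t\le u$.
\end{Lemma}

\bp Let $z$ realize $s|D'$, and let $\theta(y)$ isolate an extension of $t|D$
to $Dz$. By Fact~\ref{OMT}, every solution of $\theta$ forks with $z$ over $D$.
Since $z\ind_DD'$ and $t$ has weight one, every solution realizes $t|D'$.
Choose a solution that is isolated over $D'z$.

For transitivity, take one $D$ witnessing both inequalities. Let $w$ realize
$u|D$, and let $z$ realize $s|D$ and be isolated over $Dw$. Choose a solution
$y$ of $\theta$ that is isolated over $Dzw$. Then $y$ is isolated over $Dw$.
\ep

An element of $M(G)$ may involve any finite number of vertices. The next result
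shows that, for our purposes, one vertex is enough.

\begin{Proposition}\label{exchange}
Suppose that the e-type $t$ has infinite dimension in $M(G)$. Then either
\begin{enumerate}
\item $t\le r_d$, where $d$ lists all the neighbours of some row of $G$; or
\item $t\le k_{\bar a}$, for some tuple $\bar a$ of rows with
$\bar a\ind_c\dom(t)$.
\end{enumerate}
\end{Proposition}

\bp Call a set of vertices {\em closed} if it contains the neighbours of each
of its rows. Put $D_0=\dom(t)$, and choose a finite closed $V_1$ with
$D_0\ind_{[V_1]}[G]$. Let $y\in M(G)$ realize $t|D_0[V_1]$. By atomicity, there
is a finite closed $V_2\supseteq V_1$ such that $\tp(y/D_0[V_2])$ is isolated.
By Fact~\ref{OMT}, $y$ forks with $[V_2]$ over $D_0$.

Let $V$ be maximal such that $V_1\subseteq V\subseteq V_2$ and
$y\ind_{D_0}[V]$. Put $D=D_0[V]$. Then $V\ne V_2$, and $y$ realizes $t|D$.
By Lemma~\ref{config} and the choice of $V_1$, we have
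$(G\setminus V)\ind_cD$. In particular, the vertices in $V_2\setminus V$ are
independent over $D$.

Let $e$ be one of these vertices. By maximality, $y$ forks with $[V\cup\{e\}]$
over $D$. By Lemma~\ref{row}(3), it therefore forks with $e$ over $D$. Since
$t$ has weight one, there is only one such vertex, so $V_2=V\cup\{e\}$.

Let $z$ consist of $e$ and the tuples $x_{ab}$ on the edges joining $e$ to $V$.
Then $z$ realizes $s|D$, where $s$ is the star type over the neighbours of $e$
in $V$. Also $\tp(y/Dz)$ is isolated, so $t\le s$. If $e$ is a row, then (1)
holds because $V_2$ is closed. If $e$ is a column, then none of its neighbours
lies in $V_1$, because $V_1$ is closed and $e\notin V_1$. So they are
independent from $D_0[V_1]$ over $c$, and (2) holds.
\ep

\section{Locality}

We next show that a long row type cannot be produced from a type that is
independent from its columns. It is essential that the bound below does not
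depend on $s$, whose rank may be arbitrarily large.

\begin{Definition}{\em
The OTOP witness is {\em local} if there is an integer $\ell\ge1$ with the
following property. Whenever $s$ is an automorphic image of a star type and
$d$ consists of $\ell$ independent realizations of $\beta$ with
$d\ind_c\dom(s)$, we have $r_d\not\le s$.}
\end{Definition}

By Lemma~\ref{trans}, the same then holds for longer $d$. It also holds, with
the same $\ell$, for every automorphic image of the witness.

\begin{Proposition}\label{local}
An OTOP witness of finite rank is local, with $\ell=2U(\alpha)+1$.
\end{Proposition}

\bp Let $(c,a,b,x)$ be the witness, and take an analysis of $x$ over $abc$. If
every step were isolated over the preceding ones, then $q$ would be isolated.
So there are $u,v\in\acl(abcx)$ such that $\tp(v/abcu)$ is not isolated and
$\stp(v/abcu)$ is semiminimal.

Now suppose that $r_d\le s$, where $|d|=\ell$ and $d\ind_c\dom(s)$. Note that
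$s$ has finite $U$-rank. Put $c_0=c\cup\dom(s)$. We re-use the letter $a$, and
choose a finite $D\supseteq c_0d$, a realization $z$ of $s|D$, and a
realization $y=(a,(x_b)_{b\in d})$ of $r_d|D$ that is isolated over $Dz$. For
each $b\in d$, let $u_b,v_b\in\acl(abcx_b)$ correspond to $u,v$. Using primes
for the copy, take a second realization of
$\stp(z,y,(u_b,v_b)_{b\in d}/D)$ that is independent from the first over $D$.

\medskip\noindent{\bf Choosing a column.}
Put $E=c_0zz'aa'$. Since $zz'\ind_{c_0}D$, we have $d\ind_cc_0zz'$. The weight
of $aa'$ over $c_0zz'$ is at most its $U$-rank, hence at most $2U(\alpha)$.
By Lemma~\ref{drop}(1), there is $b\in d$ with
\[
b\ind_cE .
\]
Fix this $b$, put $F=abcu_b$, and let $P$ be a minimal type such that
$\stp(v_b/F)$ is $P$-semiminimal. As $y$ is isolated over $Dz$ and $u_bv_b$ is
algebraic over $Dy$, the type $\tp(v_b/FDz)$ is isolated. By Fact~\ref{OMT} and
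Lemma~\ref{row}(2),
\begin{equation}\label{forks}
v_b\ \hbox{forks with}\ Dz\ \hbox{over}\ F,\qquad\hbox{whereas}\quad
v_b\ind_FD .
\end{equation}

\medskip\noindent{\bf Case 1:} $P$ is locally modular.

\medskip
Let $e=(z,a,b,x_b,u_b,v_b)$, and let $e'=(z',a',b,x_b',u_b',v_b')$ be its copy.
These tuples have finite rank over $c_0$ and the same strong type over $D$.
Let $m$ be the canonical base of that strong type.

The tuples $a,a'$ are independent realizations of $\alpha$ in $E$, and $b$
realizes $\beta|E$. So Lemma~\ref{row}(2), applied to the column type
$k_{aa'}$, gives $x_b\ind_{abc}Ebx_b'$. It follows that
$v_b\ind_Fc_0ze'$. By Fact~\ref{geom}(3), $\stp(m/Fc_0ze')$ is orthogonal to
$\stp(v_b/F)$. Hence $v_b\ind_Fzm$. But $e\ind_mD$ gives $v_b\ind_{Fzm}D$.
Together these yield $v_b\ind_FDz$, contrary to (\ref{forks}).

\medskip\noindent{\bf Case 2:} $P$ is not locally modular.

\medskip
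Let $z_1,\dots,z_n$ be an analysis of $z$ over $c_0$. By (\ref{forks}), there
is a least $j$ such that $v_b$ forks with $z_j$ over $FDz_{<j}$. Then $P$ is
non-orthogonal to the semiminimal type $\stp(z_j/c_0z_{<j})$.

Choose an a-model $N\supseteq E$ with $N\ind_cb$. The type
$\stp(z_j/c_0z_{<j})$ is based on $N$, so $P$ is non-orthogonal to a minimal
type over $N$. That type is not locally modular. By Fact~\ref{geom}(2), it is
the generic type of a strongly minimal set $Q$ defined over $N$. Thus
$\stp(v_b/F)$ is almost internal to $Q$.

Let $w$ be any tuple from $Q(\C)$, and let $w_0$ be a basis of $w$ over $NF$.
Then $w_0\ind_Nb$, so $Nw_0\ind_cb$. Hence the triple $(c,Nw_0,cb)$ lies over
$(c,a,b)$. This gives $x_b\ind_{abc}Nw_0$, and so $v_b\ind_FNw_0$. Since
$w\subseteq\acl(NFw_0)$ and $w$ was arbitrary, we obtain $v_b\ind_FNQ(\C)$.
By Fact~\ref{geom}(4), $\tp(v_b/\acl(NF))$ is isolated. It is a non-forking
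extension of the non-isolated type $\tp(v_b/F)$, which contradicts
Fact~\ref{OMT}.
\ep

\section{Trees of e-types}

{\bf Throughout this section, the witness is local, with constant $\ell$.}

By a {\em tree} we mean a non-empty subset of $\omega^{<\omega}$ that is closed
under initial segments. Given a tree $S$, we define a bipartite graph $G(S)$.
Attach $\lg(\eta)+1$ columns to each $\eta\in S$, and let $d_\eta$ list all the
columns attached to nodes $\rho\trianglelefteq\eta$. For each $\eta\in S$, add
infinitely many rows whose neighbours are exactly the members of $d_\eta$.

Write $M_S$ for $M(G(S))$ and $r_\eta$ for $r_{d_\eta}$. Let $m_k$ be the
length of $d_\eta$ when $\lg(\eta)=k$, so that $m_k-m_{k-1}=k+1$. If
$\eta\trianglelefteq\nu$, then $r_\eta\le r_\nu$. Each $r_\eta$ has infinite
dimension in $M_S$, since the rows attached to $\eta$ provide infinitely many
independent realizations of it.

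An isomorphism between two such models need not fix $c$, so we must also
consider conjugates of the witness. If $c'$ realizes $\tp(c)$, let $\beta'$ and
$r'_{d'}$ be the types obtained by putting $c'$ in place of $c$. For $c'$ in
$M_S$, let $\mathcal D_k(S,c')$ be the set of types $r'_{d'}$ that have
infinite dimension in $M_S$, where $d'$ consists of $m_k$ independent
realizations of $\beta'$ from $M_S$.

\begin{Proposition}\label{node}
For every $c'$ in $M_S$ realizing $\tp(c)$, there is $k_0$ such that the
following hold for all $k\ge k_0$ and all $t\in\mathcal D_k(S,c')$:
\begin{enumerate}
\item $t\le r_\nu$ for some $\nu\in S$; and
\item there is a node $\pi(t)\in S$ of length $k$ such that
$\pi(t)\trianglelefteq\nu$ whenever $t\le r_\nu$.
\end{enumerate}
\end{Proposition}

\bp Choose a finite set $V_0$ of vertices with $c'\ind_{[V_0]}[G(S)]$. Put
$E_0=c'[V_0]$ and $w=\wt([V_0]/c')$, and let $k_0=w+2\ell$. Fix $k\ge k_0$ and
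$t=r'_{d'}\in\mathcal D_k(S,c')$. By Lemma~\ref{drop}(1), there is
$I_0\subseteq d'$ with $|I_0|\ge m_k-w$ and $I_0\ind_{c'}E_0$.

(1) We rule out the second alternative of Proposition~\ref{exchange}. Suppose
that $t\le k_{\bar a}$ with $\bar a\ind_cc'd'$. Since $c\subseteq E_0$, we have
$I_0\ind_{c'}c\bar a$. But $r'_{I_0}\le t\le k_{\bar a}$ and $|I_0|\ge\ell$,
which contradicts locality.

(2) Suppose that $t\le r_\nu$ and $t\le r_{\nu'}$, where $\nu=\nu'$ is allowed.
Let $\eta$ be the meet of $\nu$ and $\nu'$. It suffices to show that
$\lg(\eta)\ge k$, so assume not.

The columns outside $V_0$ are independent over $E_0$, and each has weight one
over it. Hence $\wt(d_\eta/E_0)\le m_{k-1}$. Put $E=E_0d_\eta$. Applying
Lemma~\ref{drop}(1) over $E_0$, we obtain $I\subseteq I_0$ with
\[
I\ind_{c'}E\qquad\hbox{and}\qquad |I|\ge m_k-w-m_{k-1}\ge2\ell .
\]
Let $X=d_\nu\setminus(d_\eta\cup V_0)$ and
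$X'=d_{\nu'}\setminus(d_\eta\cup V_0)$. These sets are disjoint, and their
union is an independent set of realizations of $\beta|E$. By
Lemma~\ref{drop}(2), there is $J\subseteq I$ with $|J|\ge\ell$ that is
independent over $E$ from one of them, say from $X$. Since
$cd_\nu\subseteq EX$, we get $J\ind_{c'}cd_\nu$. But $r'_J\le t\le r_\nu$,
which again contradicts locality.
\ep

Write $S_{\ge k}$ for the set of nodes of $S$ of length at least $k$.

\begin{Proposition}\label{tail}
If $M_S\cong M_{S^\dagger}$, then for some $k_0$ there is a length-preserving
order isomorphism from $S_{\ge k_0}$ onto $S^\dagger_{\ge k_0}$.
\end{Proposition}

\bp Extend the isomorphism to an automorphism $f$ of $\C$. Write
$r^\dagger_\mu$ for the row types of $G(S^\dagger)$. Choose $k_0$ so that
Proposition~\ref{node} applies to $(S,c)$, to $(S,f^{-1}(c))$, to
$(S^\dagger,c)$ and to $(S^\dagger,f(c))$. If $\eta\in S$ has length
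$k\ge k_0$, then $f(r_\eta)\in\mathcal D_k(S^\dagger,f(c))$. So we may define
\[
\Phi(\eta)=\pi(f(r_\eta))\in S^\dagger,\qquad\hbox{and likewise}\qquad
\Psi(\mu)=\pi(f^{-1}(r^\dagger_\mu))\in S .
\]
Both maps preserve length.

Suppose that $\eta\trianglelefteq\nu$ in $S_{\ge k_0}$, and choose $\rho$ with
$f(r_\nu)\le r^\dagger_\rho$. Then $f(r_\eta)\le r^\dagger_\rho$ as well. So
$\Phi(\eta)$ and $\Phi(\nu)$ are both initial segments of $\rho$, and hence
$\Phi(\eta)\trianglelefteq\Phi(\nu)$. Similarly, $\Psi$ preserves order.

It remains to show that the two maps are inverse to each other. Given
$\eta\in S_{\ge k_0}$, choose $\rho$ with $f(r_\eta)\le r^\dagger_\rho$. Then
choose $\sigma$ with $f^{-1}(r^\dagger_\rho)\le r_\sigma$. We have
$\Phi(\eta)\trianglelefteq\rho$, and so
\[
\Psi(\Phi(\eta))\trianglelefteq\Psi(\rho)\trianglelefteq\sigma .
\]
On the other hand, $r_\eta\le f^{-1}(r^\dagger_\rho)\le r_\sigma$. Since
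$r_\eta\le r_\eta$, we have $\pi(r_\eta)=\eta$, and therefore
$\eta\trianglelefteq\sigma$. Thus $\eta$ and $\Psi(\Phi(\eta))$ are initial
segments of $\sigma$ of the same length, so they are equal. By symmetry,
$\Phi\circ\Psi$ is the identity too.
\ep

We can now prove the main result, in a form that does not restrict the rank of
the whole theory.

\begin{Theorem}\label{general}
Suppose that $T$ is countable and superstable, and has prime models over finite
sets. If $T$ has a local OTOP witness, and in particular if it has an OTOP
witness of finite rank, then $T$ is Borel complete.
\end{Theorem}

\bp By \cite{FS}, isomorphism of trees is Borel complete. We first modify a
tree $S$ so that it can be recovered from any tail. Form $S^+$ by giving every
node of $S$ two additional successors that are leaves. Then $S$ is the set of
non-leaves of $S^+$. No node of $S^+$ has exactly one successor, and its root
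has at least two.

Form $S^*$ by taking a root and, for each $n\ge1$, a separate path through
levels $1,\dots,n$, followed by a copy of $S^+$ with its root at level $n+1$.
For each $k\ge1$, exactly one node of $S^*$ at level $k$ has a unique successor
which itself has more than one successor. The cone above that successor is a
copy of $S^+$. Hence $S^*_{\ge k}$, with its levels, determines $S$ up to
isomorphism.

Consider the map $S\mapsto M_{S^*}$. By Lemma~\ref{config} and the uniqueness
of countable atomic models, isomorphic trees give isomorphic models. By
Proposition~\ref{tail} and the preceding paragraph, isomorphic models come from
isomorphic trees.

Finally, the map can be taken to be Borel. The tree $S^*$ and the graph
$G(S^*)$ can be coded in a Borel way. By Lemma~\ref{config}, the type of
$[G(S^*)]$ is a Borel function of $S$. Whether a formula isolates a type over
this set is arithmetical in that type. So the usual Henkin construction,
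choosing the first isolating formula at each step, produces a copy of
$M_{S^*}$ with universe $\omega$ as a Borel function of $S$.
\ep

\noindent{\bf Proof of Theorem~\ref{main}.}\quad
By Proposition~\ref{exists}, $T$ has an OTOP witness, and by hypothesis this
witness has finite rank. It is local by Proposition~\ref{local}, so
Theorem~\ref{general} applies.
\ep

Combining Theorem~\ref{main} with Theorems~1.2 and 1.3 of \cite{NOTOP}, we see
that a bound on the complexity of the countable models yields a structure
theorem in every cardinality.

\begin{Corollary}
Let $T$ be a small, superstable theory in which every type has finite $U$-rank.
If $T$ is not Borel complete, then there is a constructible model over every
independent triple of models, and every model of $T$ is atomic over an
independent tree of countable elementary submodels.
\end{Corollary}

\begin{thebibliography}{99}

\bibitem{Bai} E.~R. Baisalov, Countable models of superstable theories,
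{\em Algebra i Logika} {\bf 29} (1990), 265--283.

\bibitem{Ch} Z. Chatzidakis, A note on canonical bases and one-based types in
supersimple theories, {\em Confluentes Math.} {\bf 4} (2012); arXiv:1201.0134.

\bibitem{FM} J. Freitag and R. Moosa, Bounding nonminimality and a conjecture
of Borovik--Cherlin, arXiv:2106.02537.

\bibitem{FS} H. Friedman and L. Stanley, A Borel reducibility theory for
classes of countable structures, {\em J. Symbolic Logic} {\bf 54} (1989),
894--914.

\bibitem{Hart} B. Hart, An exposition of OTOP, in {\em Classification Theory
(Chicago, 1985)}, Lecture Notes in Math. 1292, Springer, 1987, 107--126.

\bibitem{Borel} M.~C. Laskowski and S. Shelah, Borel completeness of some
$\aleph_0$-stable theories, {\em Fund. Math.} {\bf 229} (2015), 1--46.

\bibitem{PNDOP} M.~C. Laskowski and S. Shelah, $\mathbf P$-NDOP and
$\mathbf P$-decompositions of $\aleph_\epsilon$-saturated models of superstable
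theories, arXiv:1206.6028.

\bibitem{NOTOP} M.~C. Laskowski and D.~S. Ulrich, Equivalents of NOTOP,
arXiv:2505.00844.

\bibitem{MP} R. Moosa and A. Pillay, On canonical bases and internality
criteria, arXiv:0705.4078.

\bibitem{Pi} A. Pillay, {\em Geometric Stability Theory}, Oxford University
Press, 1996.

\bibitem{Shc} S. Shelah, {\em Classification Theory}, second edition,
North-Holland, 1990.

\bibitem{URL} D. Ulrich, R. Rast and M.~C. Laskowski, Borel complexity and
potential canonical Scott sentences, arXiv:1510.05679.

\end{thebibliography}
\end{document}
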